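\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\define}{\textbf}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Mbar}{\bar{M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
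\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Horn inequalities for big quantum cohomology]{Horn inequalities for the big quantum cohomology of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient inequalities for a rational curve of degree $d$ in $\Gr(k,\CC^{k+l})$ to meet general translates of any list of Schubert varieties, when $k\neq l$ and $d\geq 6\max(k,l)$. This determines exactly which multiple-point Gromov-Witten invariants of these degrees are nonzero, both ordinary and equivariant.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $X=\Gr(k,\CC^{k+l})$. A complete flag $V_\bullet$ and a partition $\lambda$ in the $k\times l$ rectangle determine a Schubert variety
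\[
  \Omega_\lambda(V_\bullet)=\{x\in X : \dim(x\cap V_{l+j-\lambda_j})\geq j \text{ for } 1\leq j\leq k\}
\]
of codimension $|\lambda|$. Let $T$ be the diagonal torus, and let $V^+_\bullet$ and $V^-_\bullet$ be the standard and opposite flags. Given $d>0$ and a tuple $\lambda=(\lambda^1,\ldots,\lambda^n)$ of nonempty partitions, the \emph{equivariant Gromov-Witten invariant} $I^T_d(\lambda)\in H_T^*(\pt)$ is the integral over $\Mbar_{0,n}(X,d)$ of
\[
  \ev_1^*[\Omega_{\lambda^1}(V^-_\bullet)]^T\cdots \ev_{n-1}^*[\Omega_{\lambda^{n-1}}(V^-_\bullet)]^T\cdot \ev_n^*[\Omega_{\lambda^n}(V^+_\bullet)]^T .
\]
This polynomial has degree zero when
\begin{equation}\label{eq:dim}
  \sum_i (|\lambda^i|-1)=(k+l)d+kl-3 .
\end{equation}
It is then the ordinary invariant $I_d(\lambda)$, which counts pointed rational curves of degree $d$ meeting general translates of the $\Omega_{\lambda^i}$; see \cite{fp}.

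Building on \cite{graham} and \cite{mihalcea}, Anderson and Chen proved a positivity theorem for every $G/P$. For $X$ it reads:

\begin{theorem}[\cite{ac}]\label{t:ac}
As a polynomial in the simple roots, $I^T_d(\lambda)$ has nonnegative coefficients.
\end{theorem}

We ask when the positivity is strict. For Littlewood-Richardson numbers, the answer is Horn's recursion, proved by Klyachko and Knutson-Tao \cite{klyachko,kt}; Anderson, Richmond, and Yong found its equivariant form \cite{ary}. Belkale settled the case of small quantum cohomology, where the marked points are held fixed on the curve. His inequalities are indexed as follows. Fix distinct points $t_1,\ldots,t_n\in\PP^1$, and call a vector bundle on $\PP^1$ \emph{balanced} if the degrees of its line bundle summands differ by at most one.

\begin{definition}\label{d:admissible}
Let $S$ be the balanced bundle of rank $k$ and degree $-d$, with a general complete flag in each fiber $S_{t_i}$. Let $1\leq r\leq k$, and let $J=(J_1,\ldots,J_n)$ be a tuple of $r$-element subsets of $\{1,\ldots,k\}$. The triple $(r,e,J)$ is \define{admissible} if $S$ has a subbundle of rank $r$ and degree $-e$ whose intersection with the $i$th flag jumps at the steps in $J_i$, for every $i$.
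\end{definition}

Write $\lambda^i(J_i)=\sum_{j\in J_i}\lambda^i_j$ and $m_+=\max(m,0)$.

\begin{theorem}[{\cite[\S2]{belkale}}]\label{t:belkale}
For general flags $V^i_\bullet$, there is a map $f\colon\PP^1\to X$ of degree $d$ with $f(t_i)\in\Omega_{\lambda^i}(V^i_\bullet)$ for all $i$ if and only if
\[
  \sum_i \lambda^i(J_i)\leq r(d+l)+le
\]
for every admissible $(r,e,J)$.
\end{theorem}

Belkale also shows that admissibility is a problem of the same kind on $\Gr(r,\CC^k)$. So the admissible triples are produced by a purely numerical recursion, and they do not depend on the $t_i$.

The invariants of Theorem~\ref{t:ac} belong to big quantum cohomology, where the marked points move. Our main result is a Horn theorem in that setting.

\begin{theorem}\label{t:main}
Assume $k\neq l$ and $d\geq 6\max(k,l)$. For general flags $V^i_\bullet$, some map $f\colon\PP^1\to X$ of degree $d$ meets the varieties $\Omega_{\lambda^i}(V^i_\bullet)$ at distinct points of $\PP^1$ if and only if
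\begin{equation}\label{eq:horn}
  \sum_i \bigl(\lambda^i(J_i)-1\bigr)_+\leq r(d+l)+le-3
\end{equation}
for every admissible $(r,e,J)$. In particular, when \eqref{eq:dim} holds, $I_d(\lambda)>0$ if and only if the inequalities \eqref{eq:horn} hold.
\end{theorem}

The equivariant question reduces to the ordinary one, much as it does in \cite{ary}:

\begin{theorem}\label{t:eq}
Let $k$ and $l$ be arbitrary, and assume $d\geq\min(k,l)$. Then $I^T_d(\lambda)\neq 0$ if and only if there are nonempty partitions $\mu^i\subseteq\lambda^i$ which satisfy \eqref{eq:dim} and have $I_d(\mu)>0$.
\end{theorem}

Thus, in the range of Theorem~\ref{t:main}, the polynomial of Theorem~\ref{t:ac} is nonzero exactly when $\lambda$ contains a tuple of nonempty partitions satisfying \eqref{eq:dim} and \eqref{eq:horn}.

\begin{example}
Take $k=5$, $l=7$, and $d=43$, with $14$ point conditions and $12$ conditions $\Omega_{(7)}$. Both sides of \eqref{eq:dim} equal $548$. Since $\dim\Hom(S,\Oo(-7))=13$, there is a quotient $S\to\Oo(-7)$ killing general lines in $12$ fibers. Its kernel gives an admissible triple with $r=4$ and $e=36$, for which \eqref{eq:horn} would say $450\leq 449$. So this invariant is zero.
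\end{example}

For point conditions, the problem is governed by the normal bundle of a general rational curve; see \cite{ran} for projective space and \cite{clv,cao} for Grassmannians. For arbitrary Schubert conditions we start from tangent spaces, as Belkale does. With the $t_i$ fixed there is an obstruction space $U$, and \eqref{eq:horn} says that any $m\geq 3$ of the conditions contribute at most $m-3$ dimensions to it (\S\ref{s:setup}). This resembles the Cerberus condition for Kapranov degrees \cite{bell}. The main point, proved in \S\ref{s:transverse}, is that moving the $t_i$ then removes every obstruction. It rests on two facts: the second fundamental form of a general curve is general (\S\ref{s:sff}), and a certain trace map has a zero locus of the expected dimension (\S\ref{s:count}). Theorem~\ref{t:eq} is proved in \S\ref{s:eq}.

\begin{remark}
Some lower bound on $d$ is needed: four points in $\PP^3$ satisfy \eqref{eq:horn} with $d=2$, but do not lie on a conic. We do not claim that the constant $6$ is optimal. The hypothesis $k\neq l$ is used in Lemma~\ref{l:corank}, and we do not know whether it can be removed.
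\end{remark}

\section{Setup}\label{s:setup}

\subsection{Bundles on the line}\label{ss:bundles}

Let $\omega$ be the canonical bundle of $\PP^1$, and put $L=\omega^{2}$ and $D=t_1+\cdots+t_n$. For a vector bundle $A$, we write $A\leq m$ or $A\geq m$ when the degrees of all its summands obey that bound. Upper bounds pass to subsheaves, and lower bounds pass to the target of a generically surjective map. A bundle $A$ is balanced if and only if $\Ext^1(A,A)=0$. If $A$ is locally free, then $\Ext^1(A,-)$ takes generically surjective maps to surjective maps.

Following a method of Laumon \cite{laumon}, we count dimensions on stacks. Bundles of rank $r$ and given degree form a smooth stack of dimension $-r^2$. Pairs consisting of such a bundle $A$ and a \emph{nonzero} map $A\to\Oo(e)$ form a smooth stack of dimension
\begin{equation}\label{eq:pairs}
  -r^2+\chi(A,\Oo(e)),
\end{equation}
where $\chi=\dim\Hom-\dim\Ext^1$. Indeed, the deformation complex $\sEnd(A)\to\sHom(A,\Oo(e))$ is generically surjective, so its second hypercohomology vanishes.

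\subsection{Incidence varieties}\label{ss:incidence}

A map $f\colon\PP^1\to X$ of degree $d$ is an exact sequence
\[
  0\to S\to\Oo^{k+l}\to Q\to 0
\]
with $\deg Q=d$. Its derivative is the \emph{second fundamental form} $\psi\colon S\to Q\otimes\omega$. These maps form a smooth irreducible variety, and for general $f$ both $S$ and $Q$ are balanced \cite[\S2.1]{belkale}.

Let $\Fl$ be the variety of complete flags in $\CC^{k+l}$, and define
\[
  W_\lambda\subseteq\Mbar_{0,n}(X,d)\times\Fl^n
\]
by the conditions $f(t_i)\in\Omega_{\lambda^i}(V^i_\bullet)$. It is a bundle over $\Mbar_{0,n}(X,d)$, irreducible of codimension $\sum|\lambda^i|$. Let $\pi_\lambda\colon W_\lambda\to\Fl^n$ be the projection. The curve in Theorem~\ref{t:main} exists if and only if $\pi_\lambda$ is dominant, and under \eqref{eq:dim} we have $I_d(\lambda)=\deg\pi_\lambda$.

Consider a point of $W_\lambda$ where the curve is smooth and each $f(t_i)$ is in the open Schubert cell. The flag $V^i_\bullet$ induces flags $S^i_\bullet$ on $S_{t_i}$ and $Q^i_\bullet$ on $Q_{t_i}$, and all pairs of flags arise in this way. The tangent space to the Schubert cell is
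\[
  T_i=\{s\in\Hom(S_{t_i},Q_{t_i}) : s(S^i_j)\subseteq Q^i_{l-\lambda^i_j}\text{ for all } j\}.
\]
Let $\Lambda_i\subseteq\Hom(Q_{t_i},S_{t_i})$ be its annihilator under the trace pairing. The kernel and cokernel of $d\pi_\lambda$ are those of
\begin{equation}\label{eq:dpi}
  \frac{\Hom(S,Q)\oplus\bigoplus_i T_{t_i}\PP^1}{H^0(\omega^{-1})}\longrightarrow\bigoplus_i\frac{\Hom(S_{t_i},Q_{t_i})}{T_i},
\end{equation}
which sends $(s,\delta)$ to $(s(t_i)+\delta_i\psi(t_i))_i$. Write $\phi_i$ for the residue at $t_i$ of a map $\phi\colon Q\to S\otimes\omega(D)$, and set
\begin{align*}
  U&=\{\phi\in\Hom(Q,S\otimes\omega(D)) : \phi_i\in\Lambda_i\text{ for all } i\},\\
  K&=\{\phi\in U : \tr(\phi\psi)=0\text{ in } H^0(L(D))\}.
\end{align*}
Both $\phi$ and $\tr(\phi\psi)$ are determined by their polar parts. So Serre duality identifies $K$ with the dual of the cokernel of \eqref{eq:dpi}. By generic smoothness, \emph{$\pi_\lambda$ is dominant if and only if $K=0$ at a general point.}

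For $B\subseteq\{1,\ldots,n\}$, let $U_B\subseteq U$ and $K_B\subseteq K$ be the subspaces where $\phi_i=0$ for $i\notin B$. These are the spaces $U$ and $K$ for the conditions indexed by $B$ alone. The trace maps $U_B$ to $H^0(L(\sum_{i\in B}t_i))$, so $K=0$ implies
\begin{equation}\label{eq:hall}
  \dim U_B\leq(|B|-3)_+\qquad\text{for all } B.
\end{equation}

\subsection{Parabolic bundles}\label{ss:parabolic}

The dimension of $U$ is computed by Crawley-Boevey's analogue of Schofield's formula \cite{schofield}.

\begin{theorem}[{\cite[Theorem~6.11]{cb}}]\label{t:cb}
Let $S$ and $Q$ be general coherent sheaves of given classes on a weighted projective line, and let $\theta\colon S\to Q$ be a general map. Then $\dim\Ext^1(S,Q)=-\chi(\ker\theta,\coker\theta)$.
\end{theorem}

\begin{proposition}\label{p:hall}
Assume $d\geq\max(k,l)$, the bundles $S$ and $Q$ are balanced, and the flags $S^i_\bullet$, $Q^i_\bullet$ are general. Then \eqref{eq:hall} holds if and only if \eqref{eq:horn} holds for all admissible triples.
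\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{eq:dimU}
  \dim U_B=\max_{(r,e,J)\text{ admissible}}\Bigl(\sum_{i\in B}\lambda^i(J_i)-r(d+l)-le\Bigr)_+ .
\end{equation}
Replacing $\lambda^i$ by the empty partition for $i\notin B$, we may take $U_B=U$. Give the steps of the flags distinct rational weights in $(0,1)$, decreasing along each flag, so that the $j$th step of $S^i_\bullet$ has smaller weight than the $m$th step of $Q^i_\bullet$ exactly when $m\leq l-\lambda^i_j$. Now $S$ and $Q$ are general parabolic bundles, that is, general bundles on a weighted projective line. In this category $\Ext^1(S,Q)=U^*$. For a subbundle $S'$ of type $(r,e,J)$, the quantity in parentheses is $-\chi(S',Q)$. Since $\Ext^1(S,Q)$ surjects onto $\Ext^1(S',Q)$, we get the inequality $\geq$ in \eqref{eq:dimU}.

For the other inequality, we follow Schofield and show by induction on the rank that a general parabolic bundle $S$ of any class has a subsheaf $S'$ with $-\chi(S',Q)\geq h:=\dim\Ext^1(S,Q)$. If $\Hom(S,Q)=0$, take $S'=S$. Otherwise take $\theta$ as in Theorem~\ref{t:cb}, and let $S_1$ be general in the class of $\ker\theta$. Then
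\[
  \dim\Ext^1(S_1,Q)\geq\dim\Ext^1(S_1,\coker\theta)\geq-\chi(\ker\theta,\coker\theta)=h .
\]
By induction $S_1$ has a subsheaf $S'$ with $-\chi(S',Q)\geq h$. Quot schemes are proper, so the specialization $\ker\theta\subseteq S$ has a subsheaf of the same class. Finally, saturating $S'$ does not decrease $-\chi(S',Q)$. This proves \eqref{eq:dimU}.

By \eqref{eq:dimU}, the inequalities \eqref{eq:horn} imply \eqref{eq:hall}. Conversely, given $(r,e,J)$, let $B=\{i:\lambda^i(J_i)>0\}$. If $|B|\geq3$, then \eqref{eq:hall} and \eqref{eq:dimU} give \eqref{eq:horn}. If $|B|\leq2$, the left side of \eqref{eq:horn} is at most $2rl-2$, and the right side is at least this large because $d\geq l$ and $e\geq1$.
\end{proof}

\section{The second fundamental form}\label{s:sff}

The space $U$ does not involve $\psi$. The next proposition lets us vary $\psi$ freely while keeping $U$ fixed.

\begin{proposition}\label{p:sff}
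Assume $k<l$ and $d\geq3l$. Let $S$ and $Q$ be balanced, of ranks $k$ and $l$ and degrees $-d$ and $d$. Then a general element of $\Hom(S,Q\otimes\omega)$ is the second fundamental form of an exact sequence $0\to S\to\Oo^{k+l}\to Q\to0$.
\end{proposition}

\begin{proof}
For the moment allow any $S\leq-1$ and $Q\geq1$ of these ranks and degrees. A class in $\Ext^1(Q,S)$ gives a connecting map
\[
  C\colon H^0(Q(-1))\to H^1(S(-1)).
\]
In monomial bases $C$ is a $d\times d$ matrix with one block for each pair of summands, and the blocks are arbitrary Toeplitz matrices. The middle term of the extension is trivial exactly when $C$ is invertible.

In that case, let $\iota\colon S\to\Oo^{k+l}$ and $p\colon\Oo^{k+l}\to Q$ be the two maps. Up to sign, $C^{-1}$ is the element $p(z)\iota(y)/(z-y)$ of $H^0(Q(-1))\otimes H^0(S^*(-1))$. To see this, take $s\in S_y$. The section $p(z)\iota(y)s/(z-y)$ of $Q(-1)$ lifts to the rational section $\iota(y)s/(z-y)$, whose principal part is $s/(z-y)$. Restricting to the diagonal $z=y$ gives $\pm\psi$. So, under Serre duality, $C\mapsto\pm\psi$ is the gradient map of $\log\det C$ on $\Ext^1(Q,S)$. It is dominant provided the Hessian form
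\[
  H_C(Y,Z)=\tr(C^{-1}YC^{-1}Z)
\]
is nondegenerate for some $C$. Nondegeneracy is an open condition on the irreducible space of maps $f$ with $S\leq-1$ and $Q\geq 1$. It therefore suffices to find one example, with any block sizes.

Adding $\Oo(-1)$ to $S$ and $\Oo(1)$ to $Q$ borders the matrix with a free row $u$, column $v$, and corner entry $y$. At $C\oplus(1)$, the Hessian is the orthogonal sum of $H_C$ and the nondegenerate form $2uC^{-1}v+y^2$. So we may replace $(k,l,d)$ by $(1,\,l-k+1,\,d-k+1)$; the inequality $d\geq3l$ persists.

Now let $k=1$. Put $\theta=(d+2)/l>3$, and cut the columns into blocks at $0=\beta_0<\beta_1<\cdots<\beta_l=d$, where $\beta_j$ is the integer nearest to $j\theta-1$ for $0<j<l$. Ties are rounded down if $j\leq l/2$, and up otherwise. Then $\beta_j+\beta_{l-j}=d$, except that $\beta_{l/2}=(d-1)/2$ when $l$ is even and $d$ is odd. Take $C$ to be the identity matrix. The form $H_C$ is nondegenerate on the main diagonal, and for $0<s<d$ it pairs the $s$th subdiagonal with the $s$th superdiagonal.

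Fix $s$, and define $t$ by $\beta_t\leq s<\beta_{t+1}$. The subdiagonal is a function on $\{1,\ldots,d-s\}$, constant on the intervals of the partition $P$ cut at the points $\beta_j$. The superdiagonal is a function on the same set, constant on the intervals of the partition $P'$ cut at the points $\beta_j-s$. The matrix of the pairing records the sizes of the intersections of these intervals. The partition $P'$ has $l-t$ intervals. By the symmetry of the $\beta_j$, so does $P$, unless $l$ is even and $d=2s+1$.

For $1\leq m\leq l-t$ we have
\begin{equation}\label{eq:beta}
  \beta_{t+m}-\beta_{m-1}\geq\beta_{t+1}\qquad\text{and}\qquad\beta_{t+m-1}-\beta_m<\beta_t .
\end{equation}
The first inequality is trivial for $m=1$, and follows from symmetry for $m=l-t$; otherwise the difference of its sides is an integer which is at least $1-\frac32$. The second is trivial for $t=0$; otherwise the difference is at most $1-\theta+\frac32<0$. By \eqref{eq:beta}, the $m$th intervals of $P$ and $P'$ meet. The intersection graph of two partitions into intervals is a forest, so it has at most one perfect matching. Hence the pairing is perfect whenever $P$ has $l-t$ intervals.

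There remains the case $d=2s+1$, $l=2t$, $s=\beta_t$. Here $P$ has $t+1$ intervals, and the $m$th interval of $P'$ ends at $s+1-\beta_{t-m}$. For $0<m<t$ we have $\beta_m+\beta_{t-m}\leq t\theta-1=s+\frac12$, which together with \eqref{eq:beta} gives
\[
  \beta_m<s+1-\beta_{t-m}<\beta_{m+1}.
\]
So the $m$th interval of $P'$ meets just the $m$th and $(m+1)$st intervals of $P$. The kernel of $H_C$ is therefore spanned by one matrix $Y$, supported on the $s$th subdiagonal and nowhere zero there.

We finish with an argument going back to Gordan and Noether \cite{gn}. Suppose the Hessian were degenerate everywhere. It would have corank one near the identity, so $Y$ would extend to a vector field $Y(C)$ in its kernel. Differentiating $H_C(Y(C),Y(C))=0$ at the identity gives $\tr(Y^2Z)=0$ for all $Z\in\Ext^1(Q,S)$. This is false for the matrix unit $Z$ in position $(1,d)$, since $(Y^2)_{d,1}=Y_{d,s+1}Y_{s+1,1}\neq0$.
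\end{proof}

\section{A dimension count}\label{s:count}

Fix $r\geq1$ and integers $1\leq c_i\leq r$, and assume $c:=\sum c_i\geq14r$. Consider data $h=(A,I_1,\ldots,I_n)$, where $A$ is a bundle of rank $r$ and fixed degree, and $I_i\subseteq A_{t_i}$ is a subspace of dimension $c_i$. Let $M\subseteq A(D)$ be the sheaf of sections whose polar parts lie in the $I_i$. Let $\Hh$ be the stack of those $h$ with $\Ext^1(A,M\otimes L)=0$. It is smooth, with
\[
  \dim\Hh=-r^2+\sum c_i(r-c_i).
\]
Let $\Vv\to\Hh$ be the vector bundle with fibers $\Hom(A,M\otimes L)$. Each $\Gamma\in\Vv$ has a trace in the $(n-3)$-dimensional space $H^0(L(D))$.

\begin{proposition}\label{p:count}
The locus $\{\tr\Gamma=0\}$ has codimension at least $n-3$ in $\Vv$.
\end{proposition}

Write
\[
  \Theta=H^0(L(D))^*=\Bigl(\bigoplus_i T_{t_i}\PP^1\Bigr)\big/H^0(\omega^{-1}),
\]
and let $\Theta_h\subseteq\Theta$ be the annihilator of all traces from the fiber over $h$. In that fiber, our locus has codimension $n-3-\dim\Theta_h$. So it is enough to show that the pairs $(h,\eta)$ with $\eta\in\Theta_h$ form a stack of dimension at most $\dim\Hh$. We begin with the case where $\eta$ is confined to a small subspace.

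\begin{lemma}\label{l:small}
Let $P\subseteq\Theta$ be a subspace of dimension at most $c-3r$. The pairs $(h,\eta)$ with $\eta\in P\cap\Theta_h$ have dimension at most $\dim\Hh$.
\end{lemma}

\begin{proof}
We may restrict to those $h$ for which the smallest summand of $A$ is a given $\Oo(e)$; note that $re\leq\deg A$. Let $\Hh'$ be the stack of all pairs $(h,u)$ with $h\in\Hh$ and $u\colon A\to\Oo(e)$ surjective. By \eqref{eq:pairs}, it has dimension $\dim\Hh+\chi(A,\Oo(e))$. Its fiber over each of the chosen $h$ is nonempty, of dimension at least $\chi(A,\Oo(e))$. So we need only bound the dimension of the triples $(h,u,\eta)$ by $\dim\Hh'$.

Stratify $\Hh'$ according to the divisor $D_1\leq D$ of points $t_i$ with $u(I_i)\neq0$. A stratum $\Hh''$ has codimension at least $n-\deg D_1$. On the other hand, $\eta$ is determined by its restriction $\eta_1$ to $H^0(L(D_1))$ up to at most $n-\deg D_1$ parameters. It therefore suffices to bound the triples $(h,u,\eta_1)$ by $\dim\Hh''$, and we may assume $\eta_1\neq0$.

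On $\Hh''$, the map $u$ extends to a surjection $M\to\Oo(e)(D_1)$. With $M'=M\otimes L(-e)$, this gives an extension
\[
  \epsilon\colon\quad 0\to N\to M'\to L(D_1)\to0,
\]
and $\chi(M')=\deg A+c-re-3r\geq\dim P$. Let $\Ee$ be the stack of such extensions. The map $\Hh''\to\Ee$ is smooth, because $A$ is recovered by choosing subspaces of the fibers $M_{t_i}$ in a prescribed position relative to one hyperplane.

Composing $u$ with a section of $M'$ gives an element $\Gamma$, whose trace is the image of that section in $H^0(L(D_1))$. So $\eta_1$ kills the image of $H^0(M')$. By Serre duality,
\[
  \eta_1=\zeta_*\epsilon\in\Ext^1(L(D_1),\omega)
\]
for some nonzero $\zeta\colon N\to\omega$. By \eqref{eq:pairs}, the triples $(N,\epsilon,\zeta)$ with $\zeta\neq 0$ have dimension $\dim\Ee-\chi(N)$. For fixed $(N,\zeta)$, the linear map $\epsilon\mapsto\zeta_*\epsilon$ is surjective, so asking that $\zeta_*\epsilon$ lie in the image of $P$ imposes at least $\chi(L(D_1))-\dim P$ conditions. What remains has dimension at most
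\[
  \dim\Ee-\chi(M')+\dim P\leq\dim\Ee .
\]
Pulling back to $\Hh''$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:count}]
Represent $\eta\in\Theta_h$ by vectors $\delta_i\in T_{t_i}\PP^1$. Apply Serre duality to
\[
  0\to\sEnd(A)\otimes L\to\sHom(A,M\otimes L)\to\bigoplus_i\Hom(A_{t_i},I_i)\otimes\omega_{t_i}\to0 .
\]
We find $\sigma\in H^0(\sEnd(A)\otimes\omega^{-1})$ such that $\sigma(t_i)$ acts on $I_i$ as the scalar $\delta_i$, for each $i$. Let $x_i$ be the rank of $\sigma(t_i)-\delta_i$. We fix the $x_i$ and the isomorphism type of $A$, and distinguish two cases.

\smallskip
\noindent\emph{Case 1: $\sum c_ix_i\geq3r^2$.} Evaluation at two points shows that $\sigma$ depends on at most $\dim\Aut A+2r^2$ parameters. Each $\delta_i$ is an eigenvalue of $\sigma(t_i)$, and $I_i$ lies in its eigenspace. So the data $(h,\sigma,\delta)$ have dimension at most
\[
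  2r^2+\sum c_i(r-x_i-c_i)=\dim\Hh+3r^2-\sum c_ix_i\leq\dim\Hh .
\]

\noindent\emph{Case 2: $\sum c_ix_i<3r^2$.} Order the points so that $x_1\leq x_2\leq\cdots$. Since $\sum_{i\geq j}c_i\geq(15-j)r$, we have
\[
  \rho:=x_1+x_2+x_3<\Bigl(\frac3{14}+\frac3{13}+\frac3{12}\Bigr)r<\frac{7r}{10}.
\]
After subtracting a vector field from $\sigma$ and $\delta$, we may assume $\delta_1=\delta_2=\delta_3=0$. The section $\tr(\bigwedge^m\sigma)$ of $\Oo(2m)$ vanishes to order at least $m-x_j$ at $t_j$ for $j=1,2,3$. It is therefore zero for $m>\rho$, so $\sigma$ has at most $\rho$ nonzero eigenvalues at any point, counted with multiplicity. Consequently $\delta_i\neq0$ forces $x_i\geq r-\rho>3r/10$, and this can happen for at most $10r$ indices $i$. Thus $\eta$ lies in one of finitely many subspaces of dimension at most $10r\leq c-3r$, and Lemma~\ref{l:small} applies.
\end{proof}

\section{Transversality}\label{s:transverse}

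By \S\ref{ss:incidence} and Proposition~\ref{p:hall}, Theorem~\ref{t:main} is a consequence of the following statement.

\begin{theorem}\label{t:transverse}
Assume $k\neq l$ and $d\geq6\max(k,l)$. If \eqref{eq:hall} holds at a general point of $W_\lambda$, then $K=0$ there.
\end{theorem}

The spaces $U_B$ and $K$ are unchanged by passing to the dual Grassmannian, so we take $k<l$. Fix general points $t_i$ and the balanced bundles $S$ and $Q$. Put
\[
  E=S\otimes\omega,\qquad a=\lfloor d/k\rfloor,\qquad b=\lfloor d/l\rfloor .
\]
Then $a,b\geq6$, $E\leq-a-2$, and $b\leq Q\leq b+1$. We regard $\phi$ as a map $Q\to E(D)$, and $\psi$ as a map $E\to Q\otimes L$.

The bundle $\sHom(E,Q\otimes L)$ is globally generated and $k<l$. So a general $\psi$ fits in a sequence of \emph{vector bundles}
\begin{equation}\label{eq:R}
  0\to E\xrightarrow{\ \psi\ }Q\otimes L\to R\to0 .
\end{equation}
The Kodaira-Spencer map $\Hom(E,Q\otimes L)\to\Hom(E,R)\to\Ext^1(R,R)$ is onto, since $E$ and $Q$ are balanced. Hence $R$ is balanced for general $\psi$. Its slope is $2(d-k)/(l-k)-4$, so
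\begin{equation}\label{eq:Rbound}
  R\geq2b-4 .
\end{equation}

Let $\Bb$ be a dense open set in the variety of all tuples $(\psi,S^i_\bullet,Q^i_\bullet)$, on which \eqref{eq:R} and \eqref{eq:Rbound} hold and all the spaces $U_B$ and $K_B$ have constant dimension. By Proposition~\ref{p:sff}, it suffices to show that $K=0$ on $\Bb$.

Suppose not. Choose $B$ minimal with $K_B\neq0$, and discard the other marked points. Now every nonzero $\phi\in K$ has all its residues nonzero, and $0<\dim U\leq n-3$. Writing $\Kk\subseteq\Uu$ for the total spaces of $K$ and $U$ over $\Bb$, we have
\begin{equation}\label{eq:contra}
  \codim_\Uu\Kk\leq n-4 .
\end{equation}

Take a general point of $\Kk$, and let $r$ be the generic rank of its map $\phi$. Let $A\subseteq E$ be the subbundle of rank $r$ with $\phi(Q)\subseteq A(D)$, and write $v\colon A\to E$ for the inclusion. Let $I_i\subseteq A_{t_i}$ be the image of the polar part of $\phi$, of dimension $c_i\geq1$, and define $M$ as in \S\ref{s:count}. Then $\phi$ factors through a generically surjective map $w\colon Q\to M$. So $A\leq-a-2$ and $M\geq b$, which gives
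\[
  c=\deg M-\deg A\geq(a+b+2)r\geq14r .
\]
These bounds also give $\Ext^1(A,M\otimes L)=0$, so $(A,I_1,\ldots,I_n)$ is a point of $\Hh$.

Let $Y$ be the variety of all data $(A\subseteq E,\,I_i,\,\psi,\,w)$ with the same values of $r$, $\deg A$, and $c_i$, in which $w$ is generically surjective and maps onto $M/A$. At every such point $\Ext^1(A,E)=\Ext^1(Q,M)=0$. So $Y$ is smooth over $\Hh$, with fibers open in the vector spaces of triples $(v,\psi,w)$. There is a map over $\Hh$,
\[
  q\colon Y\to\Vv,\qquad\Gamma=w\psi v,
\]
and $\tr\Gamma=\tr(\phi\psi)$. Let $y\in Y$ be our chosen point, and write
\[
  F=E/A\cong\bigoplus_j\Oo(f_j),\qquad\kappa=(l-r)\sum_j(f_j-b)_+ .
\]
The map $q$ need not be smooth at $y$, but $\kappa$ bounds the failure.

\begin{lemma}\label{l:corank}
The differential of $q$ at $y$ has corank at most $\kappa$.
\end{lemma}

\begin{proof}
We may work in the fiber over a point of $\Hh$. Put $\gamma=w\psi\colon E\to M\otimes L$.

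First we show that varying $w$ and $\psi$ produces every first-order variation of $\gamma$. By \eqref{eq:R}, the quotient of $\Hom(E,M\otimes L)$ by the variations of $w$ embeds in $\Ext^1(R,M\otimes L)$. The variations of $\psi$ map to this space through
\[
  \Hom(E,Q\otimes L)\to\Ext^1(R,Q\otimes L)\to\Ext^1(R,M\otimes L).
\]
The first arrow is onto because $Q$ is balanced. The second is onto because $w$ is generically surjective and $R$ is locally free.

Next vary $\Gamma=\gamma v$. The quotient of $\Hom(A,M\otimes L)$ by the variations of $\gamma$ embeds in $\Ext^1(F,M\otimes L)$. The variations of $v$ surject onto $\Ext^1(F,E)$, because $E$ is balanced. So the cokernel of $dq$ embeds in
\[
  \coker\bigl(\Ext^1(F,E)\to\Ext^1(F,M\otimes L)\bigr)=\Ext^1(F,\coker\gamma).
\]
Now $w$ induces a generically surjective map $R\to\coker\gamma$. Modulo torsion, $\coker\gamma$ thus has rank at most $l-k$, and its summands have degree at least $2b-4$ by \eqref{eq:Rbound}. Therefore
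\[
  \dim\Ext^1(F,\coker\gamma)\leq(l-k)\sum_j(f_j-2b+3)_+\leq\kappa .\qedhere
\]
\end{proof}

Let $Y_0\subseteq Y$ be the locus where $\tr(\phi\psi)=0$. By the lemma, the fibers of $q$ near $y$ have dimension at most $\dim Y-\dim\Vv+\kappa$. Proposition~\ref{p:count} then gives
\begin{equation}\label{eq:Y0}
  \codim_Y Y_0\geq n-3-\kappa\qquad\text{near } y.
\end{equation}

It remains to put the flags back. The group $GL(S_{t_i})\times GL(Q_{t_i})$ has finitely many orbits on triples $(\phi_i,S^i_\bullet,Q^i_\bullet)$. Let $O_i$ be the orbit containing our triple. The condition $\phi_i\in\Lambda_i$ holds throughout $O_i$, and $O_i$ is a bundle over the matrices of rank $c_i$. Form the bundle over $Y$ which parametrizes flags with $(\phi_i,S^i_\bullet,Q^i_\bullet)\in O_i$ for all $i$, and let $\tilde Y$ be its open part lying over $\Bb$. The natural map $\tilde Y\to\Uu$ is injective.

\begin{lemma}\label{l:slack}
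At the chosen point, $\dim\Uu-\dim\tilde Y\geq\kappa$.
\end{lemma}

\begin{proof}
A tangent vector to $\Uu$ includes a variation of $\phi$. Restrict it to $\ker\phi$ and project to $F(D)$, obtaining a linear map $\nu$ from the tangent space to $\Hom(\ker\phi,F(D))$. The generic rank of $\phi$ is constant on the image of $\tilde Y$, so $\nu$ kills the tangent space to that image. It suffices to show that $\nu$ has rank at least $\kappa$.

Let $E'=E+M\subseteq E(D)$, so that $E'/M=F$. Any $\theta\colon Q\to F$ lifts to $\theta'\colon Q\to E'$, since $\Ext^1(Q,M)=0$. For small $\varepsilon$, the polar parts of $\phi+\varepsilon\theta'$ still have images $I_i$. So we can move the flags to keep each triple in $O_i$, and this gives an arc in $\Uu$. Hence the image of $\nu$ contains that of
\[
  \Hom(Q,F)\to\Hom(\ker\phi,F).
\]
Because $Q\leq b+1$, a map $Q\to\Oo(f_j)$ can be prescribed arbitrarily at $(f_j-b)_+$ points. As $\ker\phi$ is a subbundle of rank $l-r$, the displayed map has rank at least $\kappa$.
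\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:transverse}]
Our point of $\Kk$ is general, so $r$, $\deg A$, and the orbits $O_i$ are constant on a neighborhood of it in $\Kk$. That neighborhood lies in the image of $\tilde Y\times_YY_0$. Lemma~\ref{l:slack} and \eqref{eq:Y0} now give
\[
  \codim_\Uu\Kk\geq\kappa+(n-3-\kappa)=n-3,
\]
contradicting \eqref{eq:contra}.
\end{proof}

\section{Equivariant invariants}\label{s:eq}

In this section $k$ and $l$ are arbitrary, and $d\geq\min(k,l)$. Write $Z_\lambda=\pi_\lambda(W_\lambda)\subseteq\Fl^n$.

\begin{lemma}\label{l:finite}
We have $I^T_d(\lambda)\neq0$ if and only if $\dim Z_\lambda=\dim W_\lambda$.
\end{lemma}

\begin{proof}
Let $G=GL_{k+l}$. The class $[W_\lambda]^G$ is the product of the pullbacks of the classes of the universal Schubert varieties in $X\times\Fl$. So $I^T_d(\lambda)$ is the restriction of $(\pi_\lambda)_*[W_\lambda]^G$ to the $T$-fixed point $p=(V^-_\bullet,\ldots,V^-_\bullet,V^+_\bullet)$. This pushforward is zero if $\dim Z_\lambda<\dim W_\lambda$, and is a positive multiple of $[Z_\lambda]^G$ otherwise. We must show that $[Z_\lambda]^G$ restricts nontrivially to $p$.

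Any two points of $X$ are joined by a stable map of degree $d$, so $Z_\lambda$ surjects onto each product of two factors of $\Fl^n$. Being irreducible, it meets the open set where every other flag is opposite to the last one. This open set is a homogeneous bundle over the last factor. Its fiber over $V^+_\bullet$ is a representation of $T$ with origin $p$, whose weights are positive roots. The restriction to $p$ is thus the class of a nonempty $T$-stable subvariety of that representation. Such a class is a nonempty sum of products of weights \cite[Chapter~8]{ms}, so it is not zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:eq}]
Suppose $\mu^i\subseteq\lambda^i$ and $I_d(\mu)>0$. Then \eqref{eq:dpi} is injective for $\mu$, with general $f$, $t_i$, and flags. Enlarging the partitions shrinks the spaces $T_i$, so \eqref{eq:dpi} is injective for $\lambda$ as well. Hence $\pi_\lambda$ is generically finite onto its image, and $I^T_d(\lambda)\neq0$.

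Conversely, suppose $\dim Z_\lambda=\dim W_\lambda$. If $Z_\lambda=\Fl^n$, take $\mu=\lambda$. If not, there are $i$ and $m$ such that $Z_\lambda$ is not a union of fibers of the $\PP^1$-bundle which forgets $V^i_m$. The variety $\Omega_{\lambda^i}(V^i_\bullet)$ must then depend on $V^i_m$. So $m=l+j-\lambda^i_j$, where row $j$ of $\lambda^i$ ends in a removable box. Let $\lambda'$ be the tuple obtained by removing that box. The fibers through $W_\lambda$ sweep out $W_{\lambda'}$, and those through $Z_\lambda$ sweep out $Z_{\lambda'}$. Both dimensions go up by one, so $\dim Z_{\lambda'}=\dim W_{\lambda'}$. No partition in $\lambda'$ is empty, since otherwise its marked point would move freely in the fibers of $\pi_{\lambda'}$. Repeating this step, we reach a tuple $\mu$ for which $\pi_\mu$ is dominant and generically finite. It satisfies \eqref{eq:dim}, and $I_d(\mu)>0$.
\end{proof}

\begin{thebibliography}{BELL}

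\bibitem[AC]{ac} D.~Anderson and L.~Chen, \emph{Positivity of equivariant Gromov-Witten invariants}, Math. Res. Lett. \textbf{22} (2015).

\bibitem[ARY]{ary} D.~Anderson, E.~Richmond, and A.~Yong, \emph{Eigenvalues of Hermitian matrices and equivariant cohomology of Grassmannians}, Compos. Math. \textbf{149} (2013).

\bibitem[Be]{belkale} P.~Belkale, \emph{Quantum generalization of the Horn conjecture}, J. Amer. Math. Soc. \textbf{21} (2008); numbering as in arXiv:math/0303013.

\bibitem[BELL]{bell} J.~Brakensiek, C.~Eur, M.~Larson, and S.~Li, \emph{Kapranov degrees}, arXiv:2308.12285.

\bibitem[Ca]{cao} A.~Cao, \emph{Balancedness of normal bundles of rational curves in Grassmannians}, arXiv:2609.19381.

\bibitem[CLV]{clv} I.~Coskun, E.~Larson, and I.~Vogt, \emph{Normal bundles of rational curves in Grassmannians}, arXiv:2404.08102.

\bibitem[CB]{cb} W.~Crawley-Boevey, \emph{General sheaves over weighted projective lines}, Colloq. Math. \textbf{113} (2008); numbering as in arXiv:math/0512079.

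\bibitem[FP]{fp} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, in Algebraic Geometry (Santa Cruz, 1995), Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997.

\bibitem[GN]{gn} P.~Gordan and M.~Noether, \emph{Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet}, Math. Ann. \textbf{10} (1876).

\bibitem[Gr]{graham} W.~Graham, \emph{Positivity in equivariant Schubert calculus}, Duke Math. J. \textbf{109} (2001).

\bibitem[Kl]{klyachko} A.~Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. \textbf{4} (1998).

\bibitem[KT]{kt} A.~Knutson and T.~Tao, \emph{The honeycomb model of $GL_n(\CC)$ tensor products I: Proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem[La]{laumon} G.~Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. \textbf{57} (1988).

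\bibitem[Mi]{mihalcea} L.~Mihalcea, \emph{Positivity in equivariant quantum Schubert calculus}, Amer. J. Math. \textbf{128} (2006).

\bibitem[MS]{ms} E.~Miller and B.~Sturmfels, \emph{Combinatorial Commutative Algebra}, Springer, 2005.

\bibitem[Ra]{ran} Z.~Ran, \emph{Normal bundles of rational curves in projective spaces}, Asian J. Math. \textbf{11} (2007).

\bibitem[Sc]{schofield} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. \textbf{65} (1992).

\end{thebibliography}

\end{document}
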